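\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\title[A short proof for discrete negative moments]{A short proof of the lower bound for discrete negative moments of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis and that the zeros are simple, we give a short proof that
$\sum_{0<\gamma\leqs T}|\zeta'(\rho)|^{-2k}\gg T(\log T)^{(k-1)^2}$ for every real $k\geqs0$. This bound is due to Heap, Li and Zhao for rational $k$ and to Gao and Zhao in general. Our proof uses no mollifier and evaluates no mean value over the zeros. It rests on a pointwise inequality taken from the Hadamard product, and it applies equally in short intervals.
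\end{abstract}

\maketitle

\section{Introduction}

This note concerns the sums
\[
J_{-k}(T)=\sum_{0<\gamma\leqs T}\frac{1}{|\zeta'(\rho)|^{2k}},\qquad k\geqs 0,
\]
over the non-trivial zeros $\rho=\frac12+i\gamma$ of the Riemann zeta function. They measure the residues of $1/\zeta(s)$, and so bear on the summatory function of $\mu(n)$. The Riemann hypothesis (RH) and the simplicity of the zeros are assumed in everything that follows.

According to a conjecture of Gonek \cite{G} and Hejhal \cite{H}, the order of $J_{-k}(T)$ is $T(\log T)^{(k-1)^2}$. The random matrix model of Hughes, Keating and O'Connell \cite{HKO} supports this for $k<3/2$, and the moments are now expected to be larger beyond that point.

The conjectured lower bound was proved for $k=1$ by Gonek \cite{G}, and with an explicit constant by Milinovich and Ng \cite{MN}. Heap, Li and J.~Zhao \cite{HLZ} proved it for all rational $k\geqs0$, and they report that Milinovich, Ng and Soundararajan found the case $k=1/2$ independently. Gao and L.~Zhao \cite{GZ} extended it to real $k$. More recently, Pearce-Crump \cite{PC} treated the related moments of $\zeta(2\rho)/\zeta'(\rho)$ for $k\geqs1$. We give a new and much shorter proof of the result of \cite{HLZ,GZ}.

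\begin{thm}\label{main thm}
Suppose that RH holds and that every zero of $\zeta(s)$ is simple. For each real $k\geqs0$ and all large $T$,
\[
J_{-k}(T)\gg_k T(\log T)^{(k-1)^2}.
\]
\end{thm}

Both earlier proofs apply H\"older's inequality with a mollifier, after Rudnick and Soundararajan \cite{RS}, and then need a sharp bound for a mollified second moment of $\zeta'(\rho)$. In \cite{HLZ} this comes from an asymptotic formula whose proof uses Siegel's theorem, Heath-Brown's identity and the large sieve. In \cite{GZ} it comes from the Landau--Gonek formula and Kirila's version \cite{K} of the Soundararajan--Harper method. We avoid all of this by comparing $J_{-k}(T)$ directly with an integral of $|\zeta(s)|^{-2k}$ just to the right of the critical line.

The argument has two steps. The first is a pointwise inequality.

\begin{prop}\label{pointwise prop}
Let $0<\delta\leqs 1/2$, and let $t$ be sufficiently large and not the ordinate of a zero. Then there is a zero $\rho=\frac12+i\gamma$ with $|\gamma-t|\ll1$ such that
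\begin{equation}\label{pointwise}
\frac{1}{|\zeta(\frac12+\delta+it)|}\ll
\frac{t^{-\delta/2}}{|\zeta(\frac12+2\delta+it)|}
+\frac{t^{\delta/2}\,e^{-|t-\gamma|/(4\delta)}}{\delta\,|\zeta'(\rho)|}.
\end{equation}
All the constants are absolute.
\end{prop}

The second step concerns the integral. Let $(\log T)^2\leqs H\leqs T$; only the case $H=T$ is needed for Theorem \ref{main thm}. For $y>0$ put
\[
I(y)=\int_{T-H/2}^{T+H/2}\frac{w(t)\,dt}{|\zeta(\frac12+y+it)|^{2k}},
\qquad\text{where}\qquad
w(t)=\int_{T-H/4}^{T+H/4}e^{-2(t-v)^2}\,dv .
\]

\begin{prop}\label{mean prop}
Fix $k>0$ and $A\geqs1$, and let $\delta=A/\log T$. If $T$ is sufficiently large in terms of $k$ and $A$, then
\[
I(2\delta)\leqs 2I(\delta)
\qquad\text{and}\qquad
I(\delta)\gg_{k,A}H(\log H)^{k^2}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main thm}]
The case $k=0$ follows from the Riemann--von Mangoldt formula, so let $k>0$ and $\delta=A/\log T$. Raise \eqref{pointwise} to the power $2k$, multiply by $w(t)$ and integrate over $|t-T|\leqs H/2$. In this range $t^\delta\asymp e^A$ and $w(t)\ll1$, with absolute constants, and the zero in \eqref{pointwise} satisfies $|\gamma-T|<H$. Since $\int_{-\infty}^\infty e^{-k|t-\gamma|/(2\delta)}dt=4\delta/k$, we get
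\[
I(\delta)\leqs C_ke^{-kA}I(2\delta)+C_ke^{kA}\delta^{1-2k}\sum_{|\gamma-T|<H}\frac1{|\zeta'(\rho)|^{2k}},
\]
where $C_k$ depends only on $k$. Fix $A$ so large that $C_ke^{-kA}\leqs1/4$. By Proposition \ref{mean prop} the first term on the right is at most $I(\delta)/2$, and hence
\begin{equation}\label{conclusion}
\sum_{|\gamma-T|<H}\frac1{|\zeta'(\rho)|^{2k}}\gg_k\delta^{2k-1}I(\delta)\gg_k H(\log H)^{k^2}(\log T)^{1-2k}.
\end{equation}
Taking $H=T$ gives $J_{-k}(2T)\gg_kT(\log T)^{(k-1)^2}$, as required.
\end{proof}

Since \eqref{conclusion} holds for every admissible $H$, the same argument gives a bound in short intervals, which we have not seen stated before.

\begin{thm}\label{short thm}
Under the hypotheses of Theorem \ref{main thm}, let $k>0$, let $T$ be large and let $(\log T)^2\leqs H\leqs T$. Then
\[
\sum_{|\gamma-T|<H}\frac1{|\zeta'(\rho)|^{2k}}\gg_k H(\log H)^{k^2}(\log T)^{1-2k}.
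\]
In particular the sum is $\gg_{k,\theta}H(\log T)^{(k-1)^2}$ if $H=T^\theta$ with $0<\theta\leqs1$ fixed.
\end{thm}

\begin{rems}
${}$

$\bullet$ Kirila \cite{K} and Bui, Florea and Milinovich \cite{BFM} use the Hadamard product to compare $\zeta'(\rho)$ with $\zeta(\rho+\delta)$, which leaves a sum over zeros to be estimated. Proposition \ref{pointwise prop} starts instead from an arbitrary $t$ and selects a suitable zero, so that we may integrate in $t$. Its proof is a quantitative form of the classical fact, going back to Laguerre, that the modulus of a polynomial with only real zeros is log-concave between consecutive zeros.

$\bullet$ Discrete and continuous negative moments were already studied together by Gonek \cite{G}. For $H=T$, the lower bound in Proposition \ref{mean prop} is essentially a theorem of his; we prove it afresh. The weight $w(t)$ and the use of convexity in $y$ come from Heath-Brown's work on positive fractional moments \cite{HB}. Lower bounds based on the holomorphy of fractional powers of $\zeta(s)$ under RH go back to Ramachandra \cite{R}.

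$\bullet$ We quote only textbook results. Besides the theorems of Hadamard and Plancherel and the estimates of Stirling and Mertens, they are the following. The first two are Theorems 9.4 and 9.6(A) of \cite{T}: with $N(T)=J_0(T)$ and $s=\sigma+it$,
\begin{gather}
N(T)=\frac{T}{2\pi}\log\frac{T}{2\pi e}+O(\log T),\label{RvM}\\
\frac{\zeta'(s)}{\zeta(s)}=\sum_{|\gamma-t|\leqs1}\frac1{s-\rho}+O(\log|t|)
\qquad(-1\leqs\sigma\leqs2,\ |t|\geqs2).\label{partial fractions}
\end{gather}
By \eqref{RvM}, the sum in \eqref{partial fractions} has $O(\log|t|)$ terms, and the gaps between consecutive ordinates are bounded. The third is the mean value theorem \cite[Corollary 3]{MV}: if $\sum n|a_n|^2<\infty$, then uniformly for real $V$ and $W>0$,
\begin{equation}\label{mvt}
\int_V^{V+W}\Big|\sum_{n\geqs1}a_nn^{-iv}\Big|^2dv=\sum_{n\geqs1}|a_n|^2\big(W+O(n)\big).
\end{equation}
\end{rems}

It may help to explain informally why \eqref{pointwise} has two terms. Near a zero, $1/\zeta(s)$ resembles $1/(\zeta'(\rho)(s-\rho))$, and this accounts for the second term. If there are few zeros near $t$, the modulus of the completed zeta function changes little when we move a further distance $\delta$ to the right. The gamma factor grows by $t^{\delta/2}$, so $1/|\zeta(s)|$ must grow by about as much, and this accounts for the first term. The mean of $|\zeta(s)|^{-2k}$ cannot grow in this way, so such $t$ carry only a small part of $I(\delta)$.

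Proposition \ref{pointwise prop} is proved in Section \ref{pointwise sec} and Proposition \ref{mean prop} in Section \ref{mean sec}. The two sections are independent.

\section{Proof of Proposition \ref{pointwise prop}}\label{pointwise sec}

Write
\[
G(s)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2),\qquad \xi(s)=G(s)\zeta(s),\qquad \Xi(z)=\xi(\tfrac12+iz).
\]
The function $\Xi$ is entire of order one and real on the real axis, and its zeros are the ordinates $\gamma$, of both signs. We prove an inequality for $\Xi$ and then remove the factor $G$.

\subsection{Choosing the zero}
The zero we want is the one reached from $t$ by moving in the direction in which $|\Xi|$ decreases.

\begin{lem}\label{Xi lem}
Let $\delta>0$ and let $t$ be real with $\Xi(t)\neq0$. Then either
\begin{equation}\label{sparse}
|\Xi(t+2i\delta)|\leqs e^3\,|\Xi(t+i\delta)|,
\end{equation}
or one of the two ordinates $\gamma$ adjacent to $t$ satisfies
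\begin{equation}\label{dense}
\delta\,|\Xi'(\gamma)|\leqs e^{2-|t-\gamma|/(4\delta)}\,|\Xi(t+i\delta)|.
\end{equation}
\end{lem}

\begin{proof}
Let $E(x)=(1-x)e^x$. Hadamard's theorem, applied with $t$ as the origin, gives
\begin{equation}\label{hadamard}
\Xi(t+z)=\Xi(t)\,e^{bz}\prod_{\gamma'}E\Big(\frac{z}{\gamma'-t}\Big),
\qquad b=\frac{\Xi'(t)}{\Xi(t)}\in\mathbb R,
\end{equation}
where $\gamma'$ runs over all the ordinates. In particular, for real $y$,
\begin{equation}\label{vertical}
|\Xi(t+iy)|^2=\Xi(t)^2\prod_{\gamma'}\Big(1+\frac{y^2}{(\gamma'-t)^2}\Big).
\end{equation}
We measure the number of zeros near $t$ by
\[
D=\sum_{\gamma'}\frac{\delta^2}{\delta^2+(\gamma'-t)^2}.
\]
If $D\leqs2$ then \eqref{sparse} holds, because \eqref{vertical} gives
\[
\frac{|\Xi(t+2i\delta)|^2}{|\Xi(t+i\delta)|^2}
=\prod_{\gamma'}\Big(1+\frac{3\delta^2}{\delta^2+(\gamma'-t)^2}\Big)\leqs e^{3D}.
\]

Now suppose that $D>2$. Let $\gamma$ be the first ordinate to the right of $t$ if $b\leqs0$, and the first to the left if $b>0$. Put $h=|\gamma-t|$. This choice ensures that
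\[
b(\gamma-t)\leqs0
\qquad\text{and}\qquad
x_{\gamma'}:=\frac{\gamma-t}{\gamma'-t}<1\quad\text{for all }\gamma'\neq\gamma.
\]
Differentiating \eqref{hadamard} at $z=\gamma-t$, we find that
\[
|\Xi'(\gamma)|\leqs\frac eh\,|\Xi(t)|\prod_{\gamma'\neq\gamma}E(x_{\gamma'}).
\]
Keeping only the factor $\gamma'=\gamma$ in \eqref{vertical} shows that $|\Xi(t+i\delta)|\geqs(\delta/h)|\Xi(t)|$. Therefore
\begin{equation}\label{key}
\delta\,|\Xi'(\gamma)|\leqs e\,|\Xi(t+i\delta)|\prod_{\gamma'\neq\gamma}E(x_{\gamma'}).
\end{equation}
For every real $x<1$,
\begin{equation}\label{E bound}
-\log E(x)=\int_0^x\frac{u\,du}{1-u}\geqs\frac{x^2}{2(1+|x|)}.
\end{equation}
So the product in \eqref{key} is at most $1$, which proves \eqref{dense} when $h\leqs\delta$. When $h>\delta$, write $d=|\gamma'-t|$, so that $|x_{\gamma'}|=h/d$. Then \eqref{E bound} gives
\[
-\log E(x_{\gamma'})\geqs\frac{h}{2d}\cdot\frac{h}{d+h}
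\geqs\frac{h}{2d}\cdot\frac{\delta}{d+\delta}
\geqs\frac{h}{4\delta}\cdot\frac{\delta^2}{\delta^2+d^2}.
\]
Summing over $\gamma'\neq\gamma$, we see that the product in \eqref{key} is at most $e^{-(D-1)h/(4\delta)}$. Since $D>2$, we again obtain \eqref{dense}.
\end{proof}

\subsection{Removing the gamma factor}
By the functional equation and the definition of $\Xi$,
\[
|\Xi(t+iy)|=|G(\tfrac12+y+it)\,\zeta(\tfrac12+y+it)|,
\qquad
|\Xi'(\gamma)|=|G(\rho)\,\zeta'(\rho)|.
\]
The ordinates adjacent to $t$ satisfy $|\gamma-t|\ll1$, by \eqref{RvM}. For large $t$, Stirling's formula gives
\[
|G(\tfrac12+y+it')|\asymp t^{7/4+y/2}e^{-\pi t/4}
\qquad(0\leqs y\leqs1,\ |t'-t|\ll1).
\]
Hence \eqref{sparse} bounds the left side of \eqref{pointwise} by a constant multiple of the first term on the right, and \eqref{dense} bounds it by a constant multiple of the second. This proves Proposition \ref{pointwise prop}. \qed

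\section{Proof of Proposition \ref{mean prop}}\label{mean sec}

We show that $I(y)$ is, up to small errors, the Laplace transform of a non-negative function. Both assertions are then read off from this. In this section implied constants may depend on $k$ and $A$, and $\int_{(y)}$ denotes integration upwards along the line $\Re z=y$.

\subsection{Completing the integral}
To remove the pole at $s=1$, put $\zeta_0(s)=(1-1/s)\zeta(s)$. On RH this function is holomorphic and non-zero for $\sigma>1/2$, so $\zeta_0(s)^{-k}$ is holomorphic there. We take the branch which tends to $1$ as $s\to+\infty$.

Let $0<y\leqs1$. For $\frac12+y\leqs\sigma\leqs\frac32$ we have $\zeta_0'(s)/\zeta_0(s)\ll y^{-1}\log(|t|+2)$. This follows from \eqref{partial fractions} if $|t|\geqs2$, and is clear otherwise. Integrating horizontally from the line $\sigma=3/2$, on which $|\zeta_0(s)|\asymp1$, we get the crude bound
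\begin{equation}\label{crude}
|\zeta_0(\tfrac12+y+it)|^{-1}\leqs(|t|+2)^{C/y}\qquad(t\in\mathbb R)
\end{equation}
with an absolute constant $C$. Thus the integral
\[
I^*(y)=\int_{-\infty}^\infty\frac{w(t)\,dt}{|\zeta_0(\frac12+y+it)|^{2k}}
\]
converges, and plainly $I^*(1)\ll H$. We claim that
\begin{equation}\label{completion}
I^*(y)=(1+o(1))I(y)+O(1)\qquad\text{for }y=\delta\text{ and }y=2\delta.
\end{equation}
In the range $|t-T|\leqs H/2$ we have $\zeta_0(s)=(1+O(1/T))\zeta(s)$. If $|t-T|>H/2$ and $|v-T|\leqs H/4$, then $r=|t-v|$ is at least $H/4\geqs\frac14(\log T)^2$, so \eqref{crude} gives
\[
|\zeta_0(\tfrac12+y+it)|^{-2k}\leqs\exp\big(O(\log T\cdot\log(T+r))\big)\leqs e^{O(r)}.
\]
These $t$ therefore contribute $\ll H\int_{H/4}^\infty e^{O(r)-2r^2}dr\ll1$, and \eqref{completion} follows.

\subsection{Applying Plancherel's theorem}
For real $u$ and $v$, let
\[
F(u,v)=\frac1{i\sqrt\pi}\int_{(y)}\zeta_0(\tfrac12+iv+z)^{-k}e^{z^2+uz}\,dz,
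\qquad
M(u)=\int_{T-H/4}^{T+H/4}|F(u,v)|^2\,dv.
\]
By \eqref{crude} and Cauchy's theorem, $F(u,v)$ does not depend on $y\in(0,1]$. Putting $z=y+i(t-v)$ exhibits $e^{-yu}F(u,v)$ as a Fourier transform, so by Plancherel's theorem
\[
\int_{-\infty}^\infty|F(u,v)|^2e^{-2yu}\,du
=2e^{2y^2}\int_{-\infty}^\infty\frac{e^{-2(t-v)^2}\,dt}{|\zeta_0(\frac12+y+it)|^{2k}}.
\]
Integrating over $v$, we obtain
\begin{equation}\label{laplace}
L(y):=\int_{-\infty}^\infty M(u)e^{-2yu}\,du=2e^{2y^2}I^*(y)\qquad(0<y\leqs1).
\end{equation}
Now $M(u)\geqs0$, and $e^{-4\delta u}\leqs e^{-2\delta u}+e^{-2u}$ for every real $u$. Hence
\begin{equation}\label{monotone}
L(2\delta)\leqs L(\delta)+L(1)=L(\delta)+O(H).
\end{equation}

\subsection{Bounding $L(\delta)$ from below}
Let $\tau_{-k}(n)$ be the Dirichlet coefficients of $\zeta(s)^{-k}$. They are multiplicative, with $\tau_{-k}(p)=-k$ and $\tau_{-k}(n)\ll_\epsilon n^\epsilon$. On the line $\sigma=3/2$ we have
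\[
\zeta_0(s)^{-k}=\sum_{n\geqs1}\frac{\tau_{-k}(n)}{n^s}+O\Big(\frac1{|s|}\Big).
\]
Take $y=1$ in the definition of $F$ and use $\int_{(1)}e^{z^2+xz}dz=i\sqrt\pi\,e^{-x^2/4}$. For $|v-T|\leqs H/4$ this gives
\[
F(u,v)=\sum_{n\geqs1}\frac{\tau_{-k}(n)}{n^{1/2+iv}}\,e^{-(u-\log n)^2/4}+O\Big(\frac{e^u}{T}\Big).
\]
Suppose that $0\leqs u\leqs U:=\frac12\log H$, so that the error term is $O(T^{-1/2})$. We apply the inequality $|a+b|^2\geqs\frac12|a|^2-|b|^2$ and then \eqref{mvt}. Since $e^{-x^2/2}\ll e^{3x/2}$, the error term from \eqref{mvt} is
\[
\ll\sum_{n\geqs1}\tau_{-k}(n)^2e^{-(u-\log n)^2/2}
\ll e^{3u/2}\sum_{n\geqs1}\frac{\tau_{-k}(n)^2}{n^{3/2}}\ll e^{3u/2}.
\]
Consequently
\[
M(u)\geqs\frac H4\sum_{n\geqs1}\frac{\tau_{-k}(n)^2}{n}\,e^{-(u-\log n)^2/2}-O(e^{3u/2}).
\]
If $n\leqs\sqrt H$ then $\log n\in[0,U]$, and so $\int_0^Ue^{-(u-\log n)^2/2}du\geqs1$ because $U$ is large. Also $e^{-2\delta u}\geqs e^{-A}$ on $[0,U]$. It follows that
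\begin{equation}\label{L lower}
e^AL(\delta)\geqs\int_0^UM(u)\,du\geqs\frac H4\sum_{n\leqs\sqrt H}\frac{\tau_{-k}(n)^2}{n}-O(H^{3/4}).
\end{equation}

The last sum is $\gg(\log H)^{k^2}$, by the following standard argument. Let $P$ be the product of the primes up to $H^\eta$, and let
\[
S=\sum_{n\mid P}\frac{\tau_{-k}(n)^2}{n}=\prod_{p\leqs H^\eta}\Big(1+\frac{k^2}p\Big).
\]
By Mertens' estimates, $S\gg_\eta(\log H)^{k^2}$ and
\[
\sum_{n\mid P}\frac{\tau_{-k}(n)^2}{n}\log n=S\sum_{p\leqs H^\eta}\frac{k^2\log p}{p+k^2}\ll\eta S\log H.
\]
If $\eta>0$ is small enough in terms of $k$, the terms with $n>\sqrt H$ thus make up at most half of $S$, which proves the claim.

Now \eqref{L lower} gives $L(\delta)\gg H(\log H)^{k^2}$. Since $k>0$ and $H\to\infty$ with $T$, it follows from \eqref{monotone} that $L(2\delta)\leqs(1+o(1))L(\delta)$. Finally, \eqref{completion} and \eqref{laplace} show that $L(y)=(2+o(1))I(y)+O(1)$ for $y=\delta$ and $y=2\delta$. Hence
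\[
I(\delta)\gg H(\log H)^{k^2}
\qquad\text{and}\qquad
I(2\delta)\leqs(1+o(1))I(\delta),
\]
which proves Proposition \ref{mean prop}. \qed

\end{document}
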